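\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\lr}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}

\title[Critical points of $k$-plane transform inequalities.]{Classification of the nonnegative critical points of certain $k$-plane transform inequalities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all nonnegative $L^p$ solutions of the Euler--Lagrange equation of the $L^p \to L^q$ inequality for the $k$-plane transform on $\R^d$, when $q \in [2,d+1]$ is an integer or is at least $k+1$. They form a single explicit family. At the endpoint $q=d+1$, every nonnegative critical point is an extremizer. This answers for all $k$ a question that Christ asked for the Radon transform. It also extends to sections of all dimensions the theorem of Milman, Shabelman and Yehudayoff on intersection bodies.
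\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $d \geq 2$ and $1 \leq k \leq d-1$. We write $\GG_{k,d}$ for the Grassmannian of $k$-dimensional subspaces of $\R^d$, with its invariant probability measure $dE$, and $\MM_{k,d}$ for the space of affine $k$-planes. Each plane has the form $\Pi = y+E$ with $y \in E^\perp$, and we set $d\Pi = dy\,dE$. The $k$-plane transform and its adjoint are
\[
\RR f(\Pi) = \int_\Pi f \, d\lambda_\Pi, \qquad \RR^* g(x) = \int_{\GG_{k,d}} g(x+E)\, dE,
\]
where $\lambda_\Pi$ is Lebesgue measure on $\Pi$. By the results of \cite{ObeSte}, \cite{Drury1} and \cite{Christ1},
\begin{equation}\label{eq:ineq}
|\RR f|_q \leq A |f|_p \qquad \text{when} \qquad 1<q\leq d+1, \quad \frac dp = k+\frac{d-k}{q}.
\end{equation}
The ratio $|\RR f|_q/|f|_p$ is invariant under Euclidean motions and dilations. When $q=d+1$ it is invariant under all invertible affine maps. Put
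\[
\gamma = k + \frac{d}{q-1} = \frac{d-k}{p-1}.
\]
Baernstein and Loss \cite{BaeLos} conjectured that $(1+|x|^2)^{-\gamma/2}$ maximizes this ratio. At the endpoint, where $\gamma=k+1$, the maximizers were found in \cite{Christ2}, \cite{Drouot1} and \cite{Flock1}:

\begin{theorem}\label{thm:known} (Christ, Drouot, Flock) For $q=d+1$, the extremizers of \eqref{eq:ineq} are the nonzero multiples of $(1+|Lx|^2)^{-(k+1)/2}$, with $L$ an invertible affine map.
\end{theorem}

Drouot \cite{Drouot2} computed the second variation at these functions and deduced quantitative forms of the inequality. That analysis describes the ratio near its maximum. It leaves room for other local maxima and for saddle points. Any nonnegative critical point satisfies
\begin{equation}\label{eq:EL}
Tf = \Lambda f^{p-1} \ \text{ a.e.}, \qquad \text{where} \quad Tf = \RR^*\big[(\RR f)^{q-1}\big],
\end{equation}
for some $\Lambda>0$. We call \emph{solution} a nonzero, nonnegative $f \in L^p(\R^d)$ that satisfies \eqref{eq:EL}. Since $p<q$, a multiple of $f$ satisfies \eqref{eq:EL} with $\Lambda=1$, and we use this normalization in the proofs.

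For the Radon transform at the endpoint, Christ \cite{Christ2} asked whether every solution is an extremizer; see also the recent paper \cite{Galanos}, which approaches the planar case by a flow. The question is the analogue of the one raised by Lieb \cite{Lieb} for the Hardy--Littlewood--Sobolev inequality.

We know of two cases in which the solutions are understood. When $q=2$, the operator $T$ is a Riesz potential, and they were found by Chen, Li and Ou \cite{CheLiOu} and by Li \cite{Li}. When $k=d-1$ and $q=d+1$, the projection of Drury \cite{Drury2} turns \eqref{eq:EL} into the equation $I^2K=cK$ for the intersection body operator $I$. Milman, Shabelman and Yehudayoff \cite{MilShaYeh} proved that the star bodies solving it are ellipsoids. Together with the regularity theory in \cite{Christ2}, their theorem therefore already covers the hyperplane case of Christ's question.

\subsection{Main results} Let
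\[
\QQ = \{q \in \mathbb{N} : 2 \leq q \leq k\} \cup [k+1,d+1].
\]
This set contains every integer from $2$ to $d+1$. For the X-ray transform it is the whole interval $[2,d+1]$.

\begin{theorem}\label{thm:main} Let $1 \leq k \leq d-1$ and $q \in \QQ$. The solutions are exactly the functions
\[
f(x) = C\,(1+|Lx|^2)^{-\gamma/2}, \qquad C>0,
\]
where $L$ is an invertible affine map if $q=d+1$, and $Lx=\lambda(x-x_0)$ with $\lambda>0$ and $x_0 \in \R^d$ if $q<d+1$.
\end{theorem}

No regularity, decay or symmetry is assumed beyond $f \in L^p$. Some integrability is needed, since $|x|^{-d/p}$ also satisfies \eqref{eq:EL}. Extremizers exist for integer $q$, see \cite[Appendix A]{Flock2}. For such $q$, every nonnegative critical point is therefore an extremizer, of the form predicted in \cite{BaeLos}.

The endpoint case has a geometric formulation. The value $m=n-1$ below corresponds to \cite{MilShaYeh}.

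\begin{cor}\label{cor:geo} Let $2 \leq m \leq n-1$. Let $\rho \geq 0$ be a Borel function on $\Ss^{n-1}$ such that $K=\{r\theta : 0 \leq r \leq \rho(\theta)\}$ has finite positive volume. Suppose that for some $c>0$ and almost every $\theta$,
\[
\int_{E \in \GG_{m,n},\ E \ni \theta} |K \cap E|^{n-1}\, dE = c\,\rho(\theta)^{n-m},
\]
the integral being taken against the invariant probability measure. Then $K$ is a centered ellipsoid up to a null set.
\end{cor}

Theorem \ref{thm:main} is a consequence of the next two results.

\begin{theorem}\label{thm:sym} Let $q \in \QQ$ and let $f$ be a solution. There is an invertible affine map $L$ such that $f \circ L$ is radial and nonincreasing. If $q<d+1$, then $L$ can be taken to be a translation.
\end{theorem}

\begin{theorem}\label{thm:rad} Let $1<q\leq d+1$. The radial nonincreasing solutions are the functions $C(\lambda+|x|^2)^{-\gamma/2}$ with $C,\lambda>0$.
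\end{theorem}

Theorem \ref{thm:rad} holds for every exponent. We do not prove Theorem \ref{thm:sym}, nor Theorem \ref{thm:main}, for noninteger $q<k+1$. The restriction is needed only for Lemma \ref{lem:slabs}, and comes from the signs of the derivatives of $\xi \mapsto \xi^q$.

We owe several ideas to earlier work. Sliding intervals toward the origin is the method of \cite{BraLieLut}. Such deformations were applied to critical points in \cite{Brock}, \cite{CarHitVolYao} and \cite{MilShaYeh}, and the plan of our proof of Theorem \ref{thm:sym} is that of the last paper. Lin and Xiong \cite{LinXio} adapted it to lower powers of the spherical Radon transform. Our formula for the derivative is related to the treatment of sliding Gaussians with noninteger exponents in \cite{BenCarTao}, and to the addition of two dimensions in \cite{BezCon}. The polygon condition of Section \ref{sec:var} is a form of Burchard's admissibility \cite{Burchard}, which is also used in \cite{Christ2} and \cite{Flock1}. Finally, Theorem \ref{thm:rad} is proved by sliding in the scale parameter; see \cite{Lu} for a related comparison in the Hardy--Littlewood--Sobolev problem.

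Sections \ref{sec:reg} to \ref{sec:sym} contain the proof of Theorem \ref{thm:sym}. Section \ref{sec:rad} and the appendix, which can be read separately, contain the proof of Theorem \ref{thm:rad}.

\subsection{Outline of the proof of Theorem \ref{thm:sym}} Fix a direction. Write $f$ as a superposition of indicator functions of intervals, namely the components of its superlevel sets on lines with that direction. Move the center $c$ of each interval to $tc$ and differentiate $|\RR f|_q^q$ at $t=1$.

The derivative is zero, because $Tf=f^{p-1}$ takes the same value at the two ends of each interval. The regularity needed to make sense of this is obtained in Section \ref{sec:reg}. On the other hand, replacing each interval by a ball in $\R^3$ expresses the derivative as an integral of squares of determinants (Section \ref{sec:slab}). These determinants must vanish (Section \ref{sec:var}), and this forces the centers to lie on a hyperplane (Section \ref{sec:sym}).

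\subsection{Outline of the proof of Theorem \ref{thm:rad}} We divide $f$ by the expected solution and use the variable $w=(1+|x|^2)^{-1}$. Then $\RR$ and $\RR^*$ become averaging operators on $[0,1]$ that preserve monotonicity. We dilate $f$ until the quotient is nondecreasing and its derivative vanishes at some point. The equation then shows that the quotient is constant.

\subsection{Notations}
\begin{itemize}
\item $|f|_p$ is the $L^p$ norm, $|E|$ is the measure of a set, and $\lr{x}=\sqrt{1+|x|^2}$.
\item $A \lesssim B$ means $A \leq CB$, where $C$ may depend on $d,k,q$ and on the solution under study. $A \sim B$ means $A \lesssim B \lesssim A$.
\item A function on $\R$ is \emph{unimodal} if all its superlevel sets are intervals.
\item A finite list of nonnegative numbers is \emph{polygonal} if each of them is strictly less than the sum of the others.
\end{itemize}

\section{A weighted $H^1$ estimate}\label{sec:reg}

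We use the classical fact that $\RR^*\RR$ is the convolution with a positive multiple of $|x|^{k-d}$.

\begin{lem}\label{lem:reg} Let $2 \leq q \leq d+1$ and let $f$ be a solution. Then $f$ has a positive essential infimum on every ball, and $\lr{x}\nabla (f^{p/2}) \in L^2(\R^d)$.
\end{lem}

\begin{proof} Jensen's inequality gives $f^{p-1} \geq (\RR^*\RR f)^{q-1}$, which proves the first claim.

Let $(\sigma_t)$ be a one-parameter group of translations, rotations or dilations. Then $f_t = |\det \sigma_t|^{1/p} f\circ \sigma_t$ is a solution with $\Lambda=1$. Put
\[
F = f+f_t, \qquad U = \RR F, \qquad \delta_t^2 = \int F^{p-2}(f_t-f)^2 \sim \big|f_t^{p/2}-f^{p/2}\big|_2^2 .
\]
It is enough to show that $\delta_t = O(|t|)$. Indeed, the fields $\partial_j$, $x_i\partial_j-x_j\partial_i$ and $x\cdot\nabla$ then map $f^{p/2}$ into $L^2$, and together they control $\lr{x}\nabla$. Suppose instead that $\delta_t/|t| \to \infty$ along a sequence $t \to 0$.

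Let $\|\cdot\|_r$ denote the $L^r$ norms for the measures $F^p dx$ and $U^q d\Pi$, whose total masses are $\sim 1$. Define
\[
\psi_t = \frac{f_t-f}{\delta_t F}, \qquad P\psi = \frac{\RR(F\psi)}{U}.
\]
The equations for $f$ and $f_t$ give
\[
\int (f_t-f)(f_t^{p-1}-f^{p-1}) = \int (\RR f_t-\RR f)\big((\RR f_t)^{q-1}-(\RR f)^{q-1}\big).
\]
Hence $\|P\psi_t\|_2 \gtrsim \|\psi_t\|_2 = 1$.

The operator $P$ is bounded, uniformly in $t$, from $L^\infty$ to $L^\infty$. By \eqref{eq:ineq} it is uniformly bounded from $L^p$ to $L^q$. It is also uniformly bounded from $L^1$ to $L^1$, because
\[
\RR^*(U^{q-1}) \lesssim Tf+Tf_t \lesssim F^{p-1}.
\]
As $p<q$, interpolation gives exponents $r<2<s$ with $\|P\psi\|_s \lesssim \|\psi\|_r$.

Let $G=\{|x| \leq R,\ F \leq R\}$ and $H=\{U \leq R\}$. We have $F \to 2f$ in $L^p$ and $U \to 2\RR f$ in $L^q$. So the complements of $G$ and $H$ have weighted measures that tend to $0$ as $R \to \infty$, uniformly in $t$. By H\"older's inequality and the $L^r \to L^s$ bound,
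\[
\|P\psi_t - \1_H P(\1_G\psi_t)\|_2 \to 0 \quad \text{as } R \to \infty,
\]
uniformly in $t$. Fix a large $R$ with $|\{2f=R\}|=0$, and set $w_t = \1_G F\psi_t$. Then
\begin{equation}\label{eq:lower}
1 \lesssim \int_H U^{q-2}(\RR w_t)^2 \leq R^{q-2} \int w_t\, \RR^*\RR w_t .
\end{equation}

The functions $\Psi_t = F^{p/2}\psi_t$ have norm one in $L^2(dx)$. Along a subsequence, $\Psi_t \rightharpoonup \Psi$ and $F \to 2f$ a.e. Moreover $F^{1-p/2} \to (2f)^{1-p/2}$ in $L^2_{\mathrm{loc}}$; when $p>2$ this uses the lower bound on $f$. For $\varphi \in C_c^\infty$,
\[
\int F^{1-p/2}\Psi_t\,\varphi = \delta_t^{-1}\int (f_t-f)\varphi = O(|t|/\delta_t) \to 0 .
\]
Thus $\Psi=0$. The multipliers $\1_G F^{1-p/2}$ are uniformly bounded and converge a.e., so $w_t \rightharpoonup 0$ in $L^2(\{|x|\leq R\})$. On this space $\RR^*\RR$ is compact, which contradicts \eqref{eq:lower}.
\end{proof}

\section{Sliding slabs}\label{sec:slab}

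We begin with an identity for products.

\begin{lem}\label{lem:prod} Let $\theta_1,\dots,\theta_N$ span $\R^m$ and let $c_1,\dots,c_N \in \R$. Assume that each $h_i : [0,\infty) \to \R$ is either an exponential $e^{-\tau\sigma}$ with $\tau>0$, or a $C^1$ function with compact support. Set
\[
J(t) = \int_{\R^m} \prod_{i=1}^N h_i\big((\theta_i\cdot z - tc_i)^2\big)\, dz .
\]
For $Z=(z_1,z_2,z_3) \in (\R^m)^3$, let $Y_i = (\theta_i\cdot z_1-c_i,\ \theta_i\cdot z_2,\ \theta_i\cdot z_3) \in \R^3$. Then
\[
-J'(1) = \frac{2}{\pi^m}\sum_{|B|=m+1} \det\big[(\theta_i,c_i)_{i \in B}\big]^2 \int \prod_{i \in B}(-h_i')(|Y_i|^2)\prod_{i \notin B}h_i(|Y_i|^2)\, dZ,
\]
where $B$ runs over subsets of $\{1,\dots,N\}$.
\end{lem}

\begin{proof} Suppose first that $h_i(\sigma)=e^{-\tau_i\sigma}$ for all $i$. Let
\[
M=\sum \tau_i\,\theta_i\otimes\theta_i, \qquad \widetilde M = \sum\tau_i\,(\theta_i,c_i)\otimes(\theta_i,c_i).
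\]
Completing the square gives
\[
J(t) = \pi^{m/2}(\det M)^{-1/2}\exp\big(-t^2\det\widetilde M/\det M\big).
\]
Hence $-J'(1)=2J(1)\det\widetilde M/\det M$. Integrating separately in $z_1,z_2,z_3$, we also find
\[
\int\prod_i h_i(|Y_i|^2)\,dZ = \frac{\pi^m J(1)}{\det M}.
\]
Since $-h_i'=\tau_ih_i$, the identity reduces to the Cauchy--Binet expansion of $\det \widetilde M$.

Both sides are linear in each $h_i$. A compactly supported $C^1$ function can be written $h(\sigma)=e^{-\sigma}H(e^{-\sigma})$ with $H \in C^1([0,1])$. Approximating $H$ in $C^1$ by polynomials gives sums of exponentials $h_n$ with $|h_n-h|+|h_n'-h'| \leq o(1)e^{-\sigma}$. We conclude by dominated convergence.
\end{proof}

Let $V \simeq \R^{k+1}$ be the space of affine functions on $\R^k$. An element $Z \in V^3$ is an affine map from $\R^k$ to $\R^3$, and $|\nabla Z|$ is the Hilbert--Schmidt norm of its linear part. A \emph{slab} is a triple $\omega=(x,c,\ell) \in \R^k\times\R\times(0,\infty)$. It stands for the set $\{z \in V : |z(x)-c|<\ell\}$.

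Fix a nonincreasing $C^1$ function $\eta:[0,\infty)\to[0,1]$ supported in $[0,1]$, and let
\[
h_\omega(\sigma)=\eta(\sigma/\ell^2), \qquad Y_\omega = Z(x)-(c,0,0).
\]
Given a finite measure $\mu$ with compact support in the space of slabs, define
\[
\Phi_t(z) = \int h_\omega\big((z(x)-tc)^2\big)\,d\mu(\omega), \qquad \widehat\Phi(Z) = \int h_\omega(|Y_\omega|^2)\,d\mu(\omega).
\]
Write $\Phi=\Phi_1$ and $\dot\Phi=-\partial_t\Phi_t|_{t=1}$.

For $2 \leq r \leq k+2$ and slabs $\omega_1,\dots,\omega_r$, consider the matrix with rows $(1,c_i,x_i)$. Let $\Delta_r^2$ be the sum of the squares of its $r\times r$ minors that contain the first two columns. In particular
\[
\Delta_2^2=(c_1-c_2)^2, \qquad \Delta_{k+2}^2=\det\big[(1,c_i,x_i)_{i\leq k+2}\big]^2 .
\]

\begin{lem}\label{lem:slabs} Let $q \in \QQ$, let $r$ be an integer with $2 \leq r \leq \min(q,k+2)$, and let $\tau>0$. There is $C>0$, depending only on $k,q,r$, such that
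\begin{multline*}
\int_V e^{-\tau|\nabla z|^2}\Phi^{q-1}\dot\Phi\, dz \\
\geq C\tau^{k+2-r}\int\Delta_r^2\int_{V^3}e^{-\tau|\nabla Z|^2}\,\widehat\Phi^{\,q-r}\prod_{i=1}^r(-h_{\omega_i}')(|Y_{\omega_i}|^2)\,dZ\,d\mu^{\otimes r}.
\end{multline*}
\end{lem}

\begin{proof} We claim that for every $\phi \in C^{k+2}([0,\infty))$,
\begin{multline}\label{eq:ident}
\int_V e^{-\tau|\nabla z|^2}\phi'(\Phi)\dot\Phi\,dz = \frac{2}{\pi^{k+1}}\sum_{j=2}^{k+2}\frac{\tau^{k+2-j}}{j!} \\
\times\int\Delta_j^2\int_{V^3}e^{-\tau|\nabla Z|^2}\phi^{(j)}(\widehat\Phi)\prod_{i=1}^j(-h_{\omega_i}')(|Y_{\omega_i}|^2)\,dZ\,d\mu^{\otimes j}.
\end{multline}
Take first $\phi(\xi)=\xi^N$ with $N \geq 1$, and write $\Phi_t^N$ as an integral over $N$ slabs. Apply Lemma \ref{lem:prod}, with $m=k+1$, to two families of linear forms:
\begin{itemize}
\item the $N$ forms $z \mapsto z(x_i)$, with centers $c_i$ and profiles $h_{\omega_i}$;
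\item the $k$ components of $\nabla z$, with centers $0$ and profiles $e^{-\tau\sigma}$.
\end{itemize}
Together they span the dual of $V$. A set $B$ consists of $j \geq 2$ forms of the first family and $k+2-j$ of the second. Once the former are chosen, the squared determinants add up to $\Delta_j^2$. Since $\binom Nj\xi^{N-j}=\phi^{(j)}(\xi)/j!$, integration against $\mu^{\otimes N}$ gives \eqref{eq:ident}.

The functions $\Phi$ and $\widehat\Phi$ are bounded. The other factors in \eqref{eq:ident} are absolutely integrable, because the Gaussian controls the gradient and each slab controls one value of the affine map. Approximating $\phi$ by polynomials in $C^{k+2}$ on a compact interval proves the claim.

Now take $\phi(\xi)=(\xi+\delta)^q$ with $\delta>0$. For $j \leq k+2$ and $q \in \QQ$ we have $q(q-1)\cdots(q-j+1) \geq 0$. So every term on the right of \eqref{eq:ident} is nonnegative. For $j=r$ this coefficient is positive, and $(\widehat\Phi+\delta)^{q-r} \geq \widehat\Phi^{\,q-r}$. Keep that term only and let $\delta \to 0$.
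\end{proof}

\section{The first variation}\label{sec:var}

In this section and the next, $q \in \QQ$ and $f$ is a solution. Fix a unit vector $e$ and call its direction vertical. Points are now written $(x,y) \in \R^{d-1}\times\R$, with $e=(0,1)$.

Almost every $k$-plane is the graph of an affine function $z$ over a plane $\Sigma \in \MM_{k,d-1}$. When $k=d-1$, the space $\MM_{k,d-1}$ is a single point. We identify $\Sigma$ isometrically with $\R^k$, so that $z \in V$. In these coordinates,
\[
d\Pi = C\lr{\nabla z}^{-d-1}\,dz\,d\Sigma .
\]
Indeed, the squared length of the projection of $e$ on the direction of $\Pi$ is $|\nabla z|^2/\lr{\nabla z}^2$, and it has law $\mathrm{Beta}(\frac k2,\frac{d-k}2)$. So $\nabla z$ has density $C\lr{\nabla z}^{-d}$. Vertical translations contribute the remaining factor $\lr{\nabla z}^{-1}$.

Let $\Phi[g](z)=\int_\Sigma g(x,z(x))\,dx$, so that $\RR g=\lr{\nabla z}\Phi[g]$. With $\kappa=(d+1-q)/2 \geq 0$, we obtain
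\begin{equation}\label{eq:graph}
\int_{\R^d}\varphi\,Tg = C\int_{\MM_{k,d-1}}\int_V(1+|\nabla z|^2)^{-\kappa}\,\Phi[\varphi]\,\Phi[g]^{q-1}\,dz\,d\Sigma .
\end{equation}

By Lemma \ref{lem:reg}, we can choose a Borel representative of $f$ such that, for a.e.\ $x$, the function $f(x,\cdot)$ is positive, locally absolutely continuous and tends to $0$ at infinity. We discard the other values of $x$.

Let $\Omega$ be the set of triples $(x,s,I)$, where $s>0$ and $I=(c-\ell,c+\ell)$ is a component of $\{f(x,\cdot)>s\}$. Let $\nu_x$ be the product of $ds$ with the counting measure on components, and let $\mu=dx\,\nu_x$. Then
\[
f(x,y) = \int\1_I(y)\,d\nu_x, \qquad f(x,c\pm\ell)=s.
\]
The area formula on vertical lines gives, for Borel $\varphi \geq 0$,
\begin{equation}\label{eq:area}
\int\big[\varphi(x,c-\ell)+\varphi(x,c+\ell)\big]\,d\mu \leq 2\int_{\R^d}\varphi\,|\partial_yf| .
\end{equation}
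So the endpoints avoid any given null set, for $\mu$-a.e.\ interval. Since $2|c| \leq |c-\ell|+|c+\ell|$, Lemma \ref{lem:reg} also gives
\begin{equation}\label{eq:dom}
\int|c|\,s^{p-1}\,d\mu \leq \int_{\R^d}|y|\,f^{p-1}|\partial_yf| < \infty .
\end{equation}

For a.e.\ $\Sigma$ we have the measure $\mu_\Sigma=d\lambda_\Sigma(x)\,\nu_x$. We view it as a measure on slabs $(x,c,\ell)$. Because $f$ is positive and continuous on vertical lines, for a.e.\ $x$ and every $R$,
\begin{equation}\label{eq:large}
\nu_x\{I \supset [-R,R]\}>0 .
\end{equation}

Given $k+2$ slabs, expand
\[
\Delta = \det\big[(1,c_i,x_i)_i\big] = \sum_i\lambda_ic_i
\]
along the column of centers. The cofactors satisfy $\sum\lambda_i=0$ and $\sum\lambda_ix_i=0$. We call the slabs \emph{forbidden} if $\Delta \neq 0$ and the list formed by $|\Delta|$ and the numbers $L_i=|\lambda_i|\ell_i$ is polygonal. This is an open condition.

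\begin{proposition}\label{prop:van} For almost every $\Sigma$ the following holds.
\begin{enumerate}
\item[$(i)$] If $q<d+1$, then $c_1=c_2$ for $\mu_\Sigma^{\otimes2}$-a.e.\ pair of slabs.
\item[$(ii)$] If $q=d+1$, the forbidden $(k+2)$-tuples have $\mu_\Sigma^{\otimes(k+2)}$-measure zero.
\end{enumerate}
\end{proposition}

\begin{proof} \emph{Step 1: the derivative vanishes.} Let $\Omega_j \subset \Omega$ be defined by
\[
|x| \leq j, \qquad s \leq j, \qquad I \subset [-j,j], \qquad |I| \geq 1/j .
\]
Then $\nu_x(\Omega_j) \leq 2j^3$. Let $\epsi$ run through a sequence tending to $0$. Choose the function $\eta=\eta_\epsi$ of Section \ref{sec:slab} equal to $1$ on $[0,1-\epsi]$. Define
\begin{gather*}
f_j = \int_{\Omega_j}\1_I(y)\,d\nu_x, \qquad f_{j,\epsi} = \int_{\Omega_j}h_\omega\big((y-c)^2\big)\,d\nu_x, \\
\dot f_{j,\epsi} = \int_{\Omega_j}c\,\partial_y\big[h_\omega\big((y-c)^2\big)\big]\,d\nu_x, \qquad D_{j,\epsi} = \int_{\R^d}\dot f_{j,\epsi}\,Tf_{j,\epsi}.
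\end{gather*}
These functions are bounded and compactly supported.

For nonnegative functions $g_1,g_2$ with a common bound and a common compact support, the assumption $q \geq 2$ gives the pointwise estimate
\[
|Tg_1-Tg_2| \leq C\,|\cdot|^{k-d}*|g_1-g_2| .
\]
Applying it to translates shows that $Tf_j$ is continuous. It also shows that $Tf_{j,\epsi} \to Tf_j$ uniformly as $\epsi \to 0$. Therefore
\[
\lim_{\epsi\to0}D_{j,\epsi} = \int_{\Omega_j}c\,\big[Tf_j(x,c-\ell)-Tf_j(x,c+\ell)\big]\,d\mu .
\]
As $j \to \infty$, $Tf_j$ increases a.e.\ to $Tf=f^{p-1}$. By \eqref{eq:area}, both terms in the bracket increase to $s^{p-1}$ for $\mu$-a.e.\ interval. By \eqref{eq:dom} and dominated convergence,
\begin{equation}\label{eq:zero}
\lim_{j\to\infty}\lim_{\epsi\to0}D_{j,\epsi}=0 .
\end{equation}

\emph{Step 2: a lower bound.} Apply Lemma \ref{lem:slabs} to the restriction of $\mu_\Sigma$ to $\Omega_j$. The functions $\Phi$ and $\dot\Phi$ are then $\Phi[f_{j,\epsi}]$ and $\Phi[\dot f_{j,\epsi}]$. We write $\widehat\Phi_{j,\epsi}$ for the corresponding function on $V^3$.

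If $q<d+1$, take $r=2$ and integrate against $\tau^{\kappa-1}e^{-\tau}d\tau$. This produces the weight in \eqref{eq:graph}. If $q=d+1$, take $r=k+2 \leq q$ and let $\tau \to 0$. In both cases \eqref{eq:graph} gives
\[
D_{j,\epsi} \gtrsim \int\!\!\int\Delta_r^2\,\Theta_{j,\epsi}\,d\mu_\Sigma^{\otimes r}\,d\Sigma,
\]
where
\[
\Theta_{j,\epsi} = \1_{\Omega_j^r}\int_{V^3}W\,\widehat\Phi_{j,\epsi}^{\,q-r}\prod_{i=1}^r(-h_{\omega_i}')(|Y_{\omega_i}|^2)\,dZ .
\]
Here $W=(1+|\nabla Z|^2)^{-\kappa-k}$ in the first case and $W=1$ in the second. By \eqref{eq:zero} and Fatou's lemma, for a.e.\ $\Sigma$ and a.e.\ $r$-tuple,
\begin{equation}\label{eq:alt}
\Delta_r^2\cdot\liminf_{j\to\infty}\liminf_{\epsi\to0}\Theta_{j,\epsi}=0 .
\end{equation}

\emph{Step 3: positivity of the second factor.} On any compact subset of $V^3$, the function $\widehat\Phi_{j,\epsi}$ is bounded below by a positive constant, uniformly for $j$ large and $\epsi$ small. To see this, fix a ball of $\Sigma$, and choose $R$ so that $|Z(x)| \leq R$ on that ball for all the maps $Z$ in question. By \eqref{eq:large}, for some $j_0$ the intervals of $\Omega_{j_0}$ that lie over the ball and contain $[-2R,2R]$ have positive measure. For them
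\[
|Y_\omega| \leq R+|c| \leq \ell-R, \qquad \ell \leq j_0,
\]
so $h_\omega(|Y_\omega|^2)=1$ when $\epsi$ is small.

Each $-h_{\omega_i}'$ is a probability density concentrating at $\ell_i^2$. Suppose there is a point $Z$ where
\begin{equation}\label{eq:real}
|Y_{\omega_i}|=\ell_i \ \text{ for all } i, \text{ and the differentials of the } |Y_{\omega_i}|^2 \text{ are independent.}
\end{equation}
Using these $r$ functions as part of a system of coordinates near $Z$, we see that the second factor in \eqref{eq:alt} is positive.

If $r=2$ and $x_1 \neq x_2$, the vectors $Y_{\omega_1}$ and $Y_{\omega_2}$ can be prescribed freely. So \eqref{eq:real} holds, and $(i)$ follows.

Now let $r=k+2$. For a.e.\ tuple, all the $\lambda_i$ are nonzero. The vectors $Y_{\omega_i}$ are then constrained only by
\[
\sum\lambda_iY_{\omega_i}=-(\Delta,0,0).
\]
If the tuple is forbidden, there is a closed polygon with sides $|\Delta|,L_1,\dots,L_{k+2}$ that is not contained in a line. It provides a point $Z$ with $|Y_{\omega_i}|=\ell_i$, at which the $Y_{\omega_i}$ are not all parallel. A linear relation between the differentials, with coefficients $\beta_i$, means that $\beta_iY_{\omega_i}=\lambda_i\xi$ for some $\xi \in \R^3$. This forces $\xi=0$, and then $\beta_i=0$ for all $i$. Thus \eqref{eq:real} holds. Since $\Delta \neq 0$ for a forbidden tuple, \eqref{eq:alt} proves $(ii)$.
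\end{proof}

\section{Proof of Theorem \ref{thm:sym}}\label{sec:sym}

When $q=d+1$ we use Proposition \ref{prop:van} through a statement about three slabs. Let $S_\Sigma$ be the support of $\mu_\Sigma$ in the space of slabs. Consider three slabs over distinct collinear points $x_0,x_1,x_2$. Choose $(\lambda_0,\lambda_1,\lambda_2) \neq 0$ with $\sum\lambda_i=0$ and $\sum\lambda_ix_i=0$. Define $\Delta=\sum\lambda_ic_i$, $L_i=|\lambda_i|\ell_i$ and the word forbidden as before.

\begin{lem}\label{lem:three} If $q=d+1$, then for a.e.\ $\Sigma$ the set $S_\Sigma$ contains no forbidden triple.
\end{lem}

\begin{proof} Complete such a triple with $k-1$ elements of $S_\Sigma$, in such a way that the base points affinely span $\Sigma$. Up to a nonzero factor, the cofactors of the resulting tuple are $\lambda_0,\lambda_1,\lambda_2,0,\dots,0$. So the tuple is forbidden. It has a neighborhood made of forbidden tuples, and this neighborhood has positive measure. This contradicts Proposition \ref{prop:van}.
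\end{proof}

\begin{lem}\label{lem:uni} For a.e.\ $x$, the function $f(x,\cdot)$ is unimodal. If $q<d+1$, then $f$ is also symmetric with respect to a hyperplane orthogonal to $e$.
\end{lem}

\begin{proof} Let $q<d+1$. The measure $\int\lambda_\Sigma\otimes\lambda_\Sigma\,d\Sigma$ has the same null sets as Lebesgue measure on $(\R^{d-1})^2$. By Proposition \ref{prop:van} $(i)$, $\mu$-almost all intervals then have the same center. Both claims follow.

Let $q=d+1$. Fix a generic $\Sigma$, and suppose that unimodality fails on a subset of $\Sigma$ of positive measure. Then there are numbers $y_-<y_0<y_+$ and a bounded set $E \subset \Sigma$ of positive measure on which
\[
f(x,y_0)<\min\big(f(x,y_-),f(x,y_+)\big).
\]
After removing a null set from $E$, the set $S_\Sigma$ contains over each $x \in E$ two intervals
\[
y_- \in I_x^- \subset (-\infty,y_0), \qquad y_+ \in I_x^+ \subset (y_0,\infty).
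\]
By \eqref{eq:large}, there is $x_2 \in \Sigma$ over which $S_\Sigma$ contains intervals $(\alpha,\beta)$ with $\alpha<y_0$ and $\beta$ arbitrarily large. Put $\theta=(\beta-y_-)/(y_+-y_-)$. For $\beta$ large, the homothety
\[
x_0 \mapsto x_1 = x_0+(x_2-x_0)/\theta
\]
is close to the identity. So we can choose $x_0 \neq x_2$ with both $x_0$ and $x_1$ in $E$.

Consider the intervals $I_{x_0}^-$, $I_{x_1}^+$ and $(\alpha,\beta)$, with $\lambda=(\theta-1,-\theta,1)$. The open interval
\[
J=(1-\theta)I_{x_0}^-+\theta I_{x_1}^+
\]
has center $c_2-\Delta$ and half-length $L_0+L_1$. It contains $\beta$ and lies in $(y_0,\infty)$. Hence $\alpha<\inf J<\beta<\sup J$, which gives
\[
|L_0+L_1-L_2|<|\Delta|<L_0+L_1+L_2 .
\]
The triple is thus forbidden, contrary to Lemma \ref{lem:three}.
\end{proof}

Lemma \ref{lem:uni} holds for every direction $e$. It follows that the set of density points of $\{f>s\}$ is convex. Indeed, take two density points and a thin cylinder around the segment joining them. Most lines parallel to its axis meet $\{f>s\}$ in positive measure near both ends. By unimodality, $f>s$ almost everywhere in between on these lines.

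Let $K_s$ be the interior of this convex set. It agrees with $\{f>s\}$ up to a null set, and it is bounded because it has finite measure. We have $K_s=\bigcup_{s'>s}K_{s'}$, and $K_s$ increases to $\R^d$ as $s \to 0$.

\begin{lem}\label{lem:refl} If $q=d+1$, there is an affine function $c$ on $\R^{d-1}$ such that $f(x,y)=f(x,2c(x)-y)$ almost everywhere.
\end{lem}

\begin{proof} For $x$ in the open projection $K_s'$ of $K_s$, let $I_s(x)$ be the vertical chord of $K_s$ over $x$. Write $c_s(x)$ for its center and $\ell_s(x)$ for its half-length. The chord is continuous in $x$, and monotone and right-continuous in $s$. For a.e.\ $(x,s)$ it is the unique component of $\{f(x,\cdot)>s\}$. Hence, for a.e.\ $\Sigma$, every chord over a point of $\Sigma$ belongs to $S_\Sigma$.

Take a line in such a plane $\Sigma$, and identify it with $\R$. Let $x_0$ be a point of the line that lies in $K_{s_0}'$. Let $s$ be so small that $\overline{K_{s_0}} \subset K_s$. For $x_1<x_0<x_2$, consider the triple $I_{s_0}(x_0)$, $I_s(x_1)$, $I_s(x_2)$, with
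\[
\lambda_0=-1, \qquad \lambda_1=\frac{x_2-x_0}{x_2-x_1}, \qquad \lambda_2=\frac{x_0-x_1}{x_2-x_1}.
\]
For each small value of $x_2-x_1$, the intermediate value theorem lets us place $x_1$ and $x_2$ so that $L_1=L_2$. The interval $\lambda_1I_s(x_1)+\lambda_2I_s(x_2)$ is close to $I_s(x_0)$, so it contains the closure of $I_{s_0}(x_0)$. This means that $|\Delta|+L_0<L_1+L_2$. Together with $L_1=L_2$ and $L_0>0$, it shows that the list $|\Delta|,L_0,L_1,L_2$ is polygonal. By Lemma \ref{lem:three}, $\Delta=0$:
\[
c_{s_0}(x_0)=\lambda_1c_s(x_1)+\lambda_2c_s(x_2).
\]
The list stays polygonal if we move $x_0$ slightly and keep $x_1,x_2$ fixed. So $c_{s_0}$ is affine on the line near $x_0$. Letting $x_2-x_1 \to 0$, we also get $c_{s_0}(x_0)=c_s(x_0)$.

The lines considered are dense among all lines of $\R^{d-1}$. By continuity, $c_s(x)$ does not depend on $s$, and it is affine on every line.
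\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}] We have shown that for every direction $e$, the function $f$ is invariant under an affine reflection along $e$. When $q<d+1$ this reflection is orthogonal.

Fix a nonempty $K_s$. All these reflections preserve its centroid and its covariance matrix. Translate so that the centroid is $0$. If $q=d+1$, make in addition a linear change of variables so that the covariance matrix is the identity. The reflections are now linear and orthogonal, and there is still one in each direction. They generate $O(d)$, so $f$ is radial. Its superlevel sets are convex, so it is nonincreasing.
\end{proof}

\section{Proof of Theorems \ref{thm:rad} and \ref{thm:main}}\label{sec:rad}

In this section $1<q\leq d+1$. Set $a=q-1$ and $b=1/(p-1)$. Then
\[
a(\gamma-k)=d, \qquad b(d-k)=\gamma, \qquad ab>1 .
\]
We view radial functions on $\R^d$ and on $\MM_{k,d}$ as functions of the squared distance $\sigma$ to the origin. With this convention,
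\begin{equation}\label{eq:radial}
\RR f(\sigma)=\int_{\R^k}f(\sigma+|z|^2)\,dz, \qquad \RR^*g(\sigma)=\E\,g(\sigma Y),
\end{equation}
where $\E$ is the expectation and $Y$ has law $\mathrm{Beta}(\frac{d-k}2,\frac k2)$.

Put $w=1/(1+\sigma)$, and write $f=w^{\gamma/2}F(w)$ and $g=w^{d/2}G(w)$. In the first formula of \eqref{eq:radial}, substitute $B_1=(1+\sigma)/(1+\sigma+|z|^2)$. In the second, substitute $B_2=(1+\sigma)Y/(1+\sigma Y)$. We get
\[
\RR f=Cw^{(\gamma-k)/2}\,\E F(wB_1), \qquad \RR^*g=w^{(d-k)/2}\,\E G\big(1-(1-w)B_2\big),
\]
where $B_1$ has law $\mathrm{Beta}(\frac{\gamma-k}2,\frac k2)$ and $B_2$ has law $\mathrm{Beta}(\frac{d-k}2,\frac k2)$. Equation \eqref{eq:EL} therefore becomes
\begin{equation}\label{eq:system}
\begin{aligned}
U(w)&=\E F(wB_1), & G&=U^a, \\
H(w)&=\E G\big(1-(1-w)B_2\big), & F&=CH^b .
\end{aligned}
\end{equation}
In particular, constant functions $F$ give solutions. The next lemma is proved in the appendix.

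\begin{lem}\label{lem:C1} If $f$ is a radial nonincreasing solution, then $F$ extends to a positive $C^1$ function on $[0,1]$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:rad}] As a function of $\sigma$, $f$ is $C^1$, nonincreasing and positive, and it tends to $0$. Differentiating \eqref{eq:radial} shows that $(\RR f)'<0$ on $[0,\infty)$, and then that $(Tf)'<0$. Thus $f'<0$ on $[0,\infty)$. In terms of $F$,
\begin{equation}\label{eq:strict}
\frac{F'(w)}{F(w)}+\frac\gamma{2w}>0 \qquad \text{for } 0<w\leq1 .
\end{equation}

For $\tau>-1$ consider
\[
N_\tau(w)=\frac{d}{dw}\log\Big[(1+\tau w)^{\gamma/2}F(w)\Big]=\frac{F'(w)}{F(w)}+\frac\gamma2\,\frac\tau{1+\tau w}.
\]
This is continuous in $(\tau,w)$ and increasing in $\tau$. By \eqref{eq:strict}, for each $w \in [0,1]$ it is positive when $\tau$ is large. By compactness, $\min_{[0,1]}N_\tau>0$ for large $\tau$. On the other hand, $N_\tau(1) \to -\infty$ as $\tau \to -1$. Hence there is $\tau$ with $\min_{[0,1]}N_\tau=0$.

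Replace $f(\sigma)$ by the solution $f((1+\tau)\sigma)$. Up to a constant factor, this replaces $F$ by $(1+\tau w)^{\gamma/2}F(w)$, expressed in the new variable $(1+\tau)w/(1+\tau w)$. That change of variable is an increasing diffeomorphism of $[0,1]$. So we may assume that
\[
\min_{[0,1]}F'=0 .
\]

Suppose that $F$ is not constant. By \eqref{eq:system},
\[
U'(w)=\E\big[B_1F'(wB_1)\big] \geq 0, \qquad U'(1)>0 .
\]
So $G' \geq 0$ on $[0,1]$, and $G'>0$ near $1$. Then
\[
H'(w)=\E\big[B_2\,G'(1-(1-w)B_2)\big]>0 \qquad \text{for every } w \in [0,1].
\]
Thus $F'>0$ on $[0,1]$, a contradiction. Hence $F$ is constant, and undoing the dilation gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] The maps $L$ in Theorems \ref{thm:main} and \ref{thm:sym} leave the ratio $|\RR f|_q/|f|_p$ invariant, so they send solutions to solutions. It remains to combine Theorems \ref{thm:sym} and \ref{thm:rad}.
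\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geo}] Let $d=n-1$, $k=m-1$ and $q=n$, so that $p=n/m$. For a function $F$ on $\Ss^{n-1}$ and $E \in \GG_{m,n}$, let $\SSS F(E)$ be the mean of $F$ on $E\cap\Ss^{n-1}$. Drury's identity \cite{Drury2}, recalled in \cite{Drouot2}, concerns the correspondence
\[
f(x)=\lr{x}^{-m}F\big((x,1)/\lr{x}\big)
\]
between even functions on the sphere and functions on $\R^d$. It states that $|f|_p=C|F|_p$ and $|\RR f|_q=C'|\SSS F|_q$, with constants independent of $F$.

The hypothesis implies that $\rho$ is even a.e. Let $F=\rho^m$. Then $F \in L^p$, and $|K\cap E|=C\,\SSS F(E)$. The hypothesis now reads $\SSS^*[(\SSS F)^{q-1}]=CF^{p-1}$, so $F$ is a critical point of $|\SSS F|_q/|F|_p$. Hence $f$ is a solution. By Theorem \ref{thm:main}, $\rho^{-2}$ agrees a.e.\ with a positive definite quadratic form.
\end{proof}

\appendix
\section{Size and regularity of radial solutions}

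We prove Lemma \ref{lem:C1}. Here $r$ denotes the distance to the origin. The equation reads $f=\mathsf Tf$, where $\mathsf Tf=(Tf)^b$ is order preserving and homogeneous of degree $ab$. Let
\[
\mathcal I=\big(k,\ k+(d-k)/a\big), \qquad \nu_0=d/p \in \mathcal I.
\]
For $\nu \in \mathcal I$, the integrals in \eqref{eq:radial} that define $\RR(r^{-\nu})$ and $\RR^*(r^{-a(\nu-k)})$ converge. By scaling,
\begin{equation}\label{eq:power}
\mathsf T(r^{-\nu})=C_\nu\,r^{-ab(\nu-k)}.
\end{equation}
The map $\nu \mapsto ab(\nu-k)$ fixes $\nu_0$, is expanding, and sends $\mathcal I$ onto $(0,\gamma)$.

\emph{Step 1: a first gain.} Since $f \in L^p$ is nonincreasing, $r^{\nu_0}f$ is bounded and tends to $0$ as $r \to 0$ and as $r \to \infty$. Let $\theta=1/(ab)<1$. For a small fixed $\eta>0$ and any $\delta>0$, set
\[
m_\delta(r)=\min(r,1/r)^\eta+\delta .
\]
We have $m_\delta(r') \leq m_\delta(r)\max(r/r',r'/r)^\eta$. Using this in each of the two integrals defining $\mathsf T$, we obtain
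\[
\mathsf T\big(r^{-\nu_0}m_\delta^\theta\big) \leq C\,r^{-\nu_0}m_\delta,
\]
with $C$ independent of $\delta$.

Let $N=\operatorname{ess\,sup}\,r^{\nu_0}f/m_\delta<\infty$, and let $\epsi>0$. Outside a compact subset of $(0,\infty)$ we have $r^{\nu_0}f \leq \min(\epsi,Nm_\delta)$. Hence, on all of $(0,\infty)$,
\[
r^{\nu_0}f \leq \big(\epsi^{1-\theta}N^\theta+C_\epsi\big)\,m_\delta^\theta,
\]
with $C_\epsi$ independent of $\delta$. Applying $\mathsf T$ gives
\[
N^\theta \leq C^\theta\big(\epsi^{1-\theta}N^\theta+C_\epsi\big).
\]
If $\epsi$ is small, this bounds $N$ independently of $\delta$. Letting $\delta \to 0$, we get $f \lesssim r^{-\nu}$ whenever $|\nu-\nu_0| \leq \eta$.

\emph{Step 2: sharp bounds.} Iterating \eqref{eq:power} gives $f \leq C_\nu r^{-\nu}$ for every $\nu \in (0,\gamma)$. By \eqref{eq:radial}, for any small $\epsi>0$,
\[
\RR f \lesssim \lr{r}^{k-\gamma+\epsi}, \qquad (\RR f)^a \lesssim \lr{r}^{-d+a\epsi}.
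\]
Choose $\epsi$ with $d-a\epsi>d-k$. A second use of \eqref{eq:radial} gives $Tf \lesssim \lr{r}^{k-d}$.

Conversely, $\RR f$ is bounded below near $r=0$, and the probability that $Y<t$ is comparable to $t^{(d-k)/2}$ for $t \leq 1$. So $Tf \gtrsim \lr{r}^{k-d}$. We conclude that $F \sim 1$. The same then holds for $U$, $G$ and $H$.

\emph{Step 3: smoothness.} With $\beta=k/2 \geq 1/2$, the averages in \eqref{eq:system} can be written
\begin{align*}
U(w)&=C\,w^{1-\gamma/2}\int_0^w(w-t)^{\beta-1}\,t^{\frac{\gamma-k}2-1}F(t)\,dt, \\
H(w)&=C\,(1-w)^{1-d/2}\int_w^1(t-w)^{\beta-1}(1-t)^{\frac{d-k}2-1}G(t)\,dt .
\end{align*}
Let $\alpha \in \{0,\frac25,\frac45\}$, and let $C^0$ stand here for the bounded functions. Away from its fixed endpoint, a Riemann--Liouville integral of order $\beta \geq 1/2$ maps $C^\alpha$ to $C^{\alpha+2/5}$. This is the Hardy--Littlewood theorem, see \cite[\S3.1]{SamKilMar}.

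Suppose that $F \in C^\alpha([0,1])$. By \eqref{eq:system}, $U$ and $G$ belong to $C^\alpha([0,1])$. By the theorem just quoted, they belong to $C^{\alpha+2/5}([\frac14,1])$. The values of $H$ on $[\frac14,1]$ are averages of values of $G$ on the same interval, so \eqref{eq:system} gives $H \in C^{\alpha+2/5}([\frac14,1])$. The integral formula for $H$ gives the same regularity on $[0,\frac34]$. Hence $F \in C^{\alpha+2/5}([0,1])$. After three steps, $F \in C^{6/5}([0,1])$. \qed

\end{document}
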